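\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[optimal conditions for concavity of entropy]{Optimal curvature conditions for the concavity of the entropy on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much negative Ricci curvature and boundary nonconvexity is compatible with the concavity of the entropy along the heat flow. When the curvature is bounded as a quadratic form, we find the exact range of constants in every dimension. For instance, the entropy is concave on a planar domain whose Neumann Calder\'on--Zygmund constant is at most $9/2$, and $9/2$ is optimal. On closed manifolds with $\Ric\ge-K$, Fu, Lu and Zhang proved concavity for $K\le\lambda_1/n$. We show that the best constant is $4/(n-1+\theta_n)$ with $0<\theta_n<1/4$, and that it is strictly larger than the constant given by an inequality of Ji. In terms of the diameter $D$, we improve the admissible size of $KD^2$ from order $1/n$ to the optimal order $1/\sqrt n$.
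\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf{Introduction}}
\subsection{Concavity of Entropy and the First Eigenvalue}

Throughout, $(\M,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$. Its boundary, which may be empty, is $C^2$ with outward unit normal $\nu$. We consider positive solutions $u\in C^\infty(\M\times(0,\infty))$ of
\begin{equation}\label{heat}
\partial_tu=\Delta u\quad\text{in }\M,\qquad \partial_\nu u=0\quad\text{on }\partial\M .
\end{equation}
The derivative of the entropy $E(t)=-\int_\M u\ln u$ is the Fisher information $\int_\M u|\nabla\ln u|^2$, and
\begin{equation}\label{E2}
\begin{aligned}
E''(t)={}&-2\int_\M u\left[|\nabla^2\ln u|^2+\Ric(\nabla\ln u,\nabla\ln u)\right]\\
&-2\int_{\partial\M}u\,\mathrm{II}(\nabla\ln u,\nabla\ln u),
\end{aligned}
\end{equation}
where $\mathrm{II}(X,Y)=g(\nabla_X\nu,Y)$ and the volume elements are omitted. We say that \emph{the entropy is concave on $\M$} if $E''(t)\le0$ for every such solution and every $t>0$.

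By \eqref{E2}, this is the case when $\Ric\ge0$ and $\mathrm{II}\ge0$; see Ni \cite{Ni}, and Costa \cite{Co} for $\mathbb R^n$. For nonconvex boundaries, Casteras, Flaim and Monsaingeon \cite{CFM} showed that in short time the Fisher information grows by at most a factor $e^{O(\sqrt t)}$.

Some notation is needed to describe the later results. Let $\Ric_{\min}$ be the least eigenvalue of the Ricci tensor, and put
\[
\Ric^-=\max\{0,-\Ric_{\min}\},\qquad K=\|\Ric^-\|_{L^\infty}.
\]
Let $\lambda_1$ be the first nonzero (Neumann) eigenvalue, and let $\lambda_{tr}$ be the best constant in
\begin{equation}\label{trace}
\lambda_{tr}\int_{\partial\M}w^2\le\int_\M\left(|\nabla w|^2+w^2\right).
\end{equation}
If $\mathrm{II}\ge-\sigma g$ with $\sigma\ge0$, we write $\tau=\sigma/\lambda_{tr}$, with $\tau=0$ for closed $\M$. Fu, Lu and Zhang \cite[Theorem 1.1]{FLZ} proved that the entropy is concave if
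\begin{equation}\label{FLZ}
K\le\left(\frac1n-\frac{n+4\sqrt n+8}{2n}\,\tau\right)\lambda_1-\tau .
\end{equation}
They also found a noncompact hyperbolic $4$-manifold on which concavity fails.

For closed manifolds a better constant is implicit in the work of Ji \cite[Section 2]{Ji}, which builds on Rothaus \cite{Ro}. Ji's lower bound for the constant in the $\Gamma_2$ criterion, applied with negative curvature, gives concavity for
\begin{equation}\label{Ji}
K\le\gamma_n\lambda_1,\qquad \gamma_n:=\frac{4n-1}{n(n-1)} .
\end{equation}
This is the best earlier bound that we know of.

Our results involve the decreasing function
\[
\Gamma_n(\alpha)=\frac1{n-1}\left(4-\frac1{n-(n-1)\alpha}\right)-\alpha,\qquad 0\le\alpha<\frac n{n-1}.
\]
It satisfies $\Gamma_n(0)=\gamma_n$ and vanishes at
\[
\alpha_n=\frac{n+4-\sqrt{(n-4)^2+4}}{2(n-1)} .
\]
The first theorem improves both \eqref{FLZ} and \eqref{Ji}, and shows that little room is left.

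\begin{theorem}\label{th1}
Let $n\ge2$.
\begin{itemize}
\item[(a)] There is $\eps_n>0$, depending only on $n$, such that the entropy is concave on every closed $\M^n$ with
\[
K\le(\gamma_n+\eps_n)\lambda_1 .
\]
\item[(b)] If $\M$ has boundary, the entropy is concave provided that $\tau\le\alpha_n$ and
\[
K\le\Gamma_n(\tau)\lambda_1-\tau .
\]
\item[(c)] There is a smooth metric on $\mathbb S^n$ for which the entropy is not concave and
\[
K<\frac{4}{n-1+10^{-4}}\,\lambda_1 .
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:theta}
Write the supremum of the constants allowed in (a) as $4/(n-1+\theta_n)$. Then
\[
10^{-4}<\theta_n<\frac{n-1}{4n-1}<\frac14 .
\]
In particular, the conditions $\Ric\ge-(n-1)$ and $\lambda_1\ge(n-1)^2/4$ suggested by hyperbolic space just fail to imply concavity. We do not determine $\theta_n$, and we give no numerical value for $\eps_n$.

Condition \eqref{FLZ} forces $\tau<2/n$, and then $\Gamma_n(\tau)\ge\frac3{n-1}-\frac2n>\frac1n$. Hence the hypothesis of (b) is strictly weaker than \eqref{FLZ}.
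\end{remark}

\subsection{The Optimal Condition in Terms of Quadratic Forms}
An exact answer can be given if the curvature is measured by its effect on gradients. Call $v\in C^2(\M)$ a \emph{Neumann function} if $\partial_\nu v=0$, and set
\begin{gather*}
\mathcal R(v)=\int_\M\Ric(\nabla v,\nabla v)+\int_{\partial\M}\mathrm{II}(\nabla v,\nabla v),\\
\mathcal C_{\alpha,\gamma}(v)=\mathcal R(v)+\alpha\int_\M\bigl|\nabla|\nabla v|\bigr|^2+\gamma\int_\M(\Delta v)^2 .
\end{gather*}

\begin{definition}
Let $\alpha,\gamma\ge0$. The manifold $\M$ satisfies $(C_{\alpha,\gamma})$ if $\mathcal C_{\alpha,\gamma}(v)\ge0$ for all Neumann functions $v$. The pair $(\alpha,\gamma)$ is \emph{admissible} if $\alpha\le\alpha_n$ and $\gamma\le\Gamma_n(\alpha)$.
\end{definition}

\begin{theorem}\label{th2}
Let $n\ge2$ and $\alpha,\gamma\ge0$.
\begin{itemize}
\item[(a)] If $(\alpha,\gamma)$ is admissible, the entropy is concave on every $\M^n$ satisfying $(C_{\alpha,\gamma})$.
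\item[(b)] Otherwise, some smooth metric on $\mathbb S^n$ satisfies $(C_{\alpha,\gamma})$ and has nonconcave entropy. When $\alpha=0$, so does some smooth bounded domain in $\mathbb R^n$.
\end{itemize}
\end{theorem}

For $\alpha=0$, part (a) is Ji's computation with the boundary term included, and the form $\mathcal C_{0,\gamma}$ appears in the rigidity results of Dolbeault, Esteban and Loss \cite{DEL}. The new points are the range $\alpha>0$ and the optimality.

\begin{corollary}\label{cor}
The entropy is concave on $\M$ in each of the following cases.
\begin{itemize}
\item[(a)] $\int_\M|\nabla^2v|^2\le(1+\gamma_n)\int_\M(\Delta v)^2$ for all Neumann functions $v$.
\item[(b)] $\M$ is closed and the operator $-\alpha_n\Delta+\Ric_{\min}$ is nonnegative.
\item[(c)] $\M$ is closed, $n\ge3$, and $(\kappa S_1,\kappa S_2/\lambda_1)$ is admissible. Here $\kappa=\|\Ric^-\|_{L^{n/2}}$, and $S_1,S_2$ are constants in the Sobolev inequality $\|w\|_{2n/(n-2)}^2\le S_1\|\nabla w\|_2^2+S_2\|w\|_2^2$.
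\end{itemize}
The constant $1+\gamma_n$ is optimal, even among Euclidean domains, and the constant $\alpha_n$ is optimal.
\end{corollary}

Concavity under an integral curvature bound was left open in \cite[Section 1.3]{FLZ}. Part (c) proves it under an explicit smallness condition. The closed examples above show that some smallness is necessary.

\subsection{Concavity of Entropy under Diameter and Log Sobolev Bounds}
Let $D$ be the diameter of $\M$. For the normalized volume, put
\[
\Ent(h)=\int h\ln h-\Bigl(\int h\Bigr)\ln\int h,
\]
and let $\lambda_{LS}\le\lambda_1$ be the best constant in $\lambda_{LS}\Ent(w^2)\le2\int|\nabla w|^2$.

In \cite[Corollary 1.2]{FLZ}, a lower bound for $\lambda_1$ turns \eqref{FLZ} into a condition in which $KD^2$ has order $1/n$. By Theorem \ref{th1}(c), no criterion involving only $K/\lambda_1$ can improve this order. A different argument does, and it gives a weaker hypothesis when $n$ is large.

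\begin{theorem}\label{th3}
The entropy is concave on a closed manifold $\M^n$ if
\[
\text{\rm(a)}\quad KD^2\le\frac1{6\sqrt{n+8}}\qquad\text{or}\qquad
\text{\rm(b)}\quad K\le\frac{\lambda_{LS}}{(n+8)^{3/4}+8(n+8)^{1/2}} .
\]
Both orders are optimal. More precisely, there is an absolute constant $C$ such that for each $n\ge2$ some closed $\M^n$ with nonconcave entropy satisfies $KD^2\le Cn^{-1/2}$ and $K\le Cn^{-3/4}\lambda_{LS}$.
\end{theorem}

Section 2 contains the inequality behind Theorem \ref{th2}(a) and Theorem \ref{th1}(b). Section 3 proves the concavity statements of Theorem \ref{th3} and Theorem \ref{th1}(a). All the counterexamples are built in Section 4. From now on we write
\[
k=n-1 .
\]

\section{\bf{Concavity of Entropy and a Family of Second Order Inequalities}}

For a positive Neumann function $v$, put
\[
p=\frac{|\nabla v|^2}{v},\qquad \F(v)=\int_\M\Delta v\,(\Delta v+p).
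\]
If $u$ solves \eqref{heat} and $v=\sqrt u$, then $\partial_tv=\Delta v+p$ and $E'=4\int_\M|\nabla v|^2$. Therefore
\begin{equation}\label{EF}
E''(t)=-8\F(v).
\end{equation}
Thus the entropy is concave if $\F\ge0$. Conversely, suppose that $\M$ and $v$ are smooth and $\F(v)<0$. By the Schauder estimates, the solution with initial value $v^2$ tends to $v^2$ in $C^2(\M)$ as $t\to0$. Hence $E''(t)>0$ for small $t$.

We use Reilly's formula \cite{Re} and the spectral gap in the form
\begin{equation}\label{Reilly}
\mathcal R(v)=\int_\M\left[(\Delta v)^2-|\nabla^2v|^2\right],\qquad
\lambda_1\int_\M|\nabla v|^2\le\int_\M(\Delta v)^2 .
\end{equation}
Both hold for all Neumann functions.

\begin{lemma}\label{lem:key}
Let $0\le\alpha<n/k$ and $N=n-k\alpha$. Let $v$ be a positive Neumann function, and set $a=\nabla^2v(\nabla v,\nabla v)/|\nabla v|^2$, with $a=0$ where $\nabla v=0$. Then
\begin{equation}\label{key}
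(N+2)\F(v)\ge k\,\mathcal C_{\alpha,\Gamma_n(\alpha)}(v)+\frac1N\int_\M(\Delta v-Na+Np)^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Where $\nabla v\ne0$, take an orthonormal frame with $e_1=\nabla v/|\nabla v|$ and put $h=\sum_{i>1}v_{1i}^2$. Then
\[
\bigl|\nabla|\nabla v|\bigr|^2=a^2+h,\qquad |\nabla^2v|^2\ge a^2+2h+\frac{(\Delta v-a)^2}k .
\]
Since $\alpha<2$ and $k(1-\alpha)+1=N$, we get
\begin{equation}\label{kato}
k\left(|\nabla^2v|^2-\alpha\bigl|\nabla|\nabla v|\bigr|^2\right)\ge Na^2-2a\Delta v+(\Delta v)^2 .
\end{equation}
Both sides vanish almost everywhere on $\{\nabla v=0\}$. Now $k-1+k\Gamma_n(\alpha)=N+2-1/N$, so \eqref{Reilly} and \eqref{kato} yield
\begin{equation}\label{step1}
k\,\mathcal C_{\alpha,\Gamma_n(\alpha)}(v)\le\int_\M\Bigl[(N+2)(\Delta v)^2-\frac1N(\Delta v-Na)^2\Bigr].
\end{equation}
The field $p\nabla v$ is tangent to $\partial\M$, and its divergence is $p(\Delta v+2a-p)$. Hence
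\begin{equation}\label{step2}
(N+2)\int_\M p\,\Delta v=\int_\M\left[2p(\Delta v-Na)+Np^2\right].
\end{equation}
Combining \eqref{step1} with \eqref{step2} and completing the square gives \eqref{key}.
\end{proof}

\begin{remark}\label{rem:eq}
The only inequality used is \eqref{kato}. It is an equality for a function $v(x)$ on a warped product $dx^2+\phi(x)^2g_0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th2}(a)]
For an admissible pair, $\mathcal C_{\alpha,\Gamma_n(\alpha)}\ge\mathcal C_{\alpha,\gamma}\ge0$. So $\F\ge0$ by \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
Applying \eqref{trace} to $w=|\nabla v|$ gives
\[
\mathcal R(v)\ge-(K+\tau)\int_\M|\nabla v|^2-\tau\int_\M\bigl|\nabla|\nabla v|\bigr|^2 .
\]
By \eqref{Reilly}, $\M$ satisfies $(C_{\tau,\gamma})$ with $\gamma=(K+\tau)/\lambda_1$. This pair is admissible by hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
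By \eqref{Reilly}, the hypothesis of (a) is $(C_{0,\gamma_n})$. Testing the operator in (b) on $|\nabla v|$ gives $(C_{\alpha_n,0})$. In case (c), the H\"older and Sobolev inequalities for $|\nabla v|$, together with \eqref{Reilly}, give $(C_{\kappa S_1,\kappa S_2/\lambda_1})$. Optimality is proved with Theorem \ref{th2}(b) in Section 4.
\end{proof}

\section{\bf{Concavity of Entropy on Closed Manifolds}}

In this section $\M$ is closed and its volume measure is normalized to have mass one. We quote three known facts.

First, every Lipschitz function $w$ satisfies
\begin{equation}\label{HWI}
\Ent(w^2)\le2D\int|w||\nabla w|+\frac{KD^2}2\int w^2 .
\end{equation}
Indeed, let $h=w^2$ have mass one, and let $\exp(\nabla\varphi)$ be the optimal map from $h\,d\mathrm{vol}$ to $d\mathrm{vol}$. Displacement convexity of the entropy (\cite{CMS}, \cite[Theorem 23.14]{Vi}) gives
\[
0\ge\Ent(h)+\int\langle\nabla\varphi,\nabla h\rangle-\frac K2\int|\nabla\varphi|^2h,
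\]
and $|\nabla\varphi|\le D$.

Second, $\lambda_1\ge\pi^2/D^2-K/2$; see \cite[Theorem 1.1]{FLL}.

Third, if $\Ric\ge-k$, then by Cheng's theorem \cite{Ch} $\lambda_1$ is at most the first Dirichlet eigenvalue of a ball of radius $D/2$ in $\mathbb H^n$. That eigenvalue tends to $k^2/4$ as $D\to\infty$.

\subsection{Diameter and Log Sobolev Constant}
For a smooth function $v>0$ we write
\[
f=\ln v,\quad P=|\nabla f|^2,\quad S=\Delta f+2P,\quad I=\int|\nabla v|^2,\quad \|h\|^2=\int|h|^2v^2 .
\]
The point of the next lemma is that the bound for $\|S\|^2$ has order $\sqrt n$, although the bound for $\|P\|^2$ has order $n$. The comparison of $\|P\|$ with $\|\nabla^2f\|$ in its proof is standard; see, e.g., \cite{CGK}.

\begin{lemma}\label{lem:S}
If $\F(v)<0$, then
\[
\|P\|^2<\frac{n+8}4KI,\qquad \|S\|^2<\sqrt{n+8}\,KI,\qquad 0<I\le\|f\|\,\|S\| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:S}]
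By \eqref{E2} and \eqref{EF}, $\F(v)\ge\|\nabla^2f\|^2-KI$. Hence $\|\nabla^2f\|^2<KI$. Since $\operatorname{div}(v^2\nabla f)=v^2S$, we have
\begin{equation}\label{parts}
I=-\int fSv^2,\qquad \int PSv^2=-2\int\nabla^2f(\nabla f,\nabla f)\,v^2 .
\end{equation}
The first identity gives $I\le\|f\|\|S\|$. The second can be written as
\[
2\|P\|^2=-\int\langle\nabla^2f,\,Pg+2\,df\otimes df\rangle\,v^2 .
\]
As $|Pg+2\,df\otimes df|^2=(n+8)P^2$, it follows that $2\|P\|\le\sqrt{n+8}\,\|\nabla^2f\|$.

Finally, $\Delta v=v(S-P)$ and $p=vP$, so $\F(v)=\int S(S-P)v^2$. Using \eqref{parts} again,
\[
\|S\|^2<\int PSv^2\le2\|P\|\|\nabla^2f\|\le\sqrt{n+8}\,\|\nabla^2f\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the concavity in Theorem \ref{th3}]
Suppose that $\F(v)<0$, and normalize $\int v^2=1$. We first estimate $\|f\|$. Let
\[
w=\frac{vf_+}{\sqrt{1+f_+}},\qquad\text{so that}\qquad |\nabla w|^2\le(1+f_+)Pv^2 .
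\]
Since $v^2$ is a probability density, the variational formula for the entropy gives
\[
\Ent(w^2)\ge\int w^2\ln v^2=\int\frac{2f_+^3}{1+f_+}v^2\ge\int_{\{f\ge1\}}f^2v^2 .
\]
The function $v\ln v/(v-1)$ is positive and increasing, so $f^2v^2\le3(v-1)^2$ where $f\le1$. With $\bar v=\int v\in(0,1]$, we also have
\[
\int(v-1)^2=2(1-\bar v)\le2(1-\bar v^2)\le 2I/\lambda_1 .
\]
Therefore
\begin{equation}\label{varent}
\|f\|^2\le\Ent(w^2)+6I/\lambda_1 .
\end{equation}

{\bf Case (a):} Here $KD^2\le1/18$, and so $\lambda_1D^2\ge9$. Since $w\le v|f|$ and $w|\nabla w|\le v^2|f|\sqrt P$, inequalities \eqref{HWI} and \eqref{varent} give
\[
\frac{35}{36}\|f\|^2\le2D\sqrt I\,\|f\|+\frac23D^2I .
\]
This forces $\|f\|^2\le6D^2I$. By Lemma \ref{lem:S},
\[
I^2\le\|f\|^2\|S\|^2<6\sqrt{n+8}\,KD^2I^2\le I^2,
\]
which is absurd.

{\bf Case (b):} The log Sobolev inequality and \eqref{varent} give
\[
\lambda_{LS}\|f\|^2\le8I+2\|f\|\|P\|.
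\]
Divide by $\|f\|^2$ and use $1/\|f\|\le\|S\|/I$. By Lemma \ref{lem:S},
\[
\lambda_{LS}\le\frac{8\|S\|^2+2\|P\|\|S\|}{I}<\left(8(n+8)^{1/2}+(n+8)^{3/4}\right)K,
\]
contrary to the hypothesis.
\end{proof}

\subsection{First Eigenvalue}
We now show that a counterexample near the threshold \eqref{Ji} would have a gradient too concentrated to satisfy \eqref{HWI}.

\begin{proof}[Proof of Theorem \ref{th1}(a)]
Suppose that $\F(v)<0$. Then $K>0$, and after scaling $g$ and $v$ we may assume $K=k$ and $I=1$. Put
\[
\Lambda=\frac k{\gamma_n}=\frac{nk^2}{4n-1}>\frac{k^2}4 .
\]
Lemma \ref{lem:key} with $\alpha=0$ and \eqref{Reilly} give $\lambda_1\le\int(\Delta v)^2<\Lambda$. It suffices to bound $\eta=\Lambda-\lambda_1$ from below by a positive constant depending only on $n$. We may therefore assume $\lambda_1\ge\frac12(\Lambda+k^2/4)$. Cheng's theorem then gives $D\le C$, where $C$ denotes constants depending only on $n$.

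Let $\bar v=\int v$, $Z=\int(\Delta v)^2-\lambda_1\in[0,\eta)$ and $r=\Delta v+\lambda_1(v-\bar v)$. By the Poincar\'e inequality,
\[
\int r^2=\int(\Delta v)^2-2\lambda_1+\lambda_1^2\int(v-\bar v)^2\le Z<\eta .
\]
Since $\int pv=1$, we have
\[
0>\F(v)=Z+\int pr+\lambda_1\bar v\int p .
\]
Moreover $\int p^2=\|P\|^2\le C$ by Lemma \ref{lem:S}. Two applications of the Cauchy--Schwarz inequality now give
\begin{equation}\label{small}
\Bigl(\int|\nabla v|\Bigr)^2\le\bar v\int p\le C\sqrt\eta .
\end{equation}

On the other hand, $w=|\nabla v|$ satisfies $\int w^2=1$ and, by \eqref{Reilly},
\[
\int|\nabla w|^2\le\int|\nabla^2v|^2\le\Lambda+k.
\]
Jensen's inequality for the density $w^2$ and \eqref{HWI} yield
\[
-2\ln\int w\le\Ent(w^2)\le2D\sqrt{\Lambda+k}+\frac{kD^2}2\le C .
\]
Together with \eqref{small}, this bounds $\eta$ from below.
\end{proof}

\section{\bf{Failure of Concavity on Thin Manifolds and Domains}}

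\subsection{Reduction to One Dimension}
Given a positive profile $\phi\in C^\infty[0,L]$, define
\begin{gather*}
b=\frac{k\phi'}{2\phi},\qquad q=\frac{k\phi''}\phi=2b'+\frac4kb^2,\qquad U=b^2-b',\\
\Delta_\phi v=v''+2bv',\qquad
\F_\phi(v)=\int_0^L\Delta_\phi v\,\Bigl(\Delta_\phi v+\frac{v'^2}v\Bigr)\phi^k\,dx,\\
\mathcal Q(\xi)=\int_0^L(\xi'+b\xi)^2dx=\int_0^L(\xi'^2+U\xi^2)\,dx,\qquad \xi\in H_0^1(0,L).
\end{gather*}
Let $\lambda(\phi)>0$ be the lowest eigenvalue of $\mathcal Q$. For $\xi=\phi^{k/2}v'$ one has
\begin{equation}\label{xi}
\xi'+b\xi=\phi^{k/2}\Delta_\phi v,\qquad -\xi''+U\xi=-\phi^{k/2}(\Delta_\phi v)' .
\end{equation}

\begin{lemma}\label{lem:thin}
Suppose that $\F_\phi(v_0)<0$ for a positive $v_0\in C^\infty[0,L]$ which is constant near each endpoint. Then, for small $\eps>0$, there are smooth Riemannian $n$-spheres $\Sigma_\eps$ and smooth bounded domains $\Omega_\eps\subset\mathbb R^n$ on which the entropy is not concave. They have the following properties.
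\begin{itemize}
\item[(a)] On $\Sigma_\eps$ we have $K\le\max q_+$, $D\le L+o(1)$ and $\lambda_1\ge\lambda(\phi)-o(1)$.
\item[(b)] Suppose that $\alpha,\gamma\ge0$, $\eta>0$ and a positive $\psi\in C^\infty[0,L]$ are given, and that $V=q+\alpha\Delta_\phi\psi/\psi$ satisfies
\begin{equation}\label{hyp}
\int_0^L(V+\eta)\xi^2dx\le\gamma\,\mathcal Q(\xi)\qquad\text{for all }\xi\in H_0^1(0,L).
\end{equation}
Then we can arrange that $\Sigma_\eps$ satisfies $(C_{\alpha,\gamma})$. If $\gamma=0$, then moreover $-\alpha\Delta+\Ric_{\min}\ge0$ on $\Sigma_\eps$. If $\alpha=0<\gamma$, then $\Omega_\eps$ satisfies $(C_{0,\gamma})$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
{\bf Step 1: closing the ends.}
Take a smooth nonincreasing function $\zeta$ which equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Let $\chi_0(x)=c\int_0^xt^{-1/2}\zeta(t)\,dt$, where $c$ is chosen so that $\chi_0=1$ on $[\frac12,\infty)$. Then $\chi_0''\le-\chi_0'\le0$. For $0<\delta<L$ put
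\[
\chi(x)=\chi_0\Bigl(\frac x\delta\Bigr)\chi_0\Bigl(\frac{L-x}\delta\Bigr),\qquad\tilde\phi=\chi\phi .
\]
A tilde marks the quantities formed from $\tilde\phi$. We have $\chi''\le-|\chi'|/\delta$ and
\begin{gather*}
\tilde q-q=\frac k\chi\Bigl(\chi''+\frac{2\phi'}\phi\chi'\Bigr),\qquad
\tilde V-V=\tilde q-q+k\alpha\frac{\psi'\chi'}{\psi\chi},\\
\tilde U-U=\frac{k(k+2)}4\frac{\chi'^2}{\chi^2}+\frac k\chi\Bigl(b\chi'-\frac{\chi''}2\Bigr).
\end{gather*}
So we can fix $\delta$ small enough that $\chi=1$ near the support of $v_0'$ and
\begin{equation}\label{cap}
\tilde q\le q,\qquad\tilde V\le V,\qquad\tilde U\ge U .
\end{equation}
The function $\Theta=\tilde\phi^2$ is smooth on $[0,L]$ and has simple zeros at both ends. Hence the sets
\begin{align*}
\Sigma_\eps&=\{(x,y)\in[0,L]\times\mathbb R^n:|y|^2=\eps^2\Theta(x)\},\\
\Omega_\eps&=\{(x,y)\in[0,L]\times\mathbb R^{k}:|y|^2\le\eps^2\Theta(x)\}
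\end{align*}
are smooth. Write $J=(1+\eps^2\tilde\phi'^2)^{1/2}$.

\smallskip
{\bf Step 2: the spheres.}
The metric of $\Sigma_\eps$ is $ds^2+\eps^2\tilde\phi^2g_{\mathbb S^k}$ with $ds=J\,dx$, and $s(x)\to x$ uniformly as $\eps\to0$. This gives the bound for $D$. Also $\eps^{-k}\F(v_0)\to|\mathbb S^k|\,\F_\phi(v_0)<0$, so the entropy is not concave.

The principal curvatures are $\kappa_1=-\eps\tilde\phi''/J^3$ and, with multiplicity $k$, $\kappa_2=1/(\eps\tilde\phi J)$. For small $\eps$,
\[
\kappa_1/\kappa_2=\eps^2(\tilde\phi'^2-\Theta''/2)/J^2\le1 .
\]
By the Gauss equation, $\Ric_{\min}=k\kappa_1\kappa_2=-q_\eps$, where $q_\eps=\tilde q/J^4$. This gives the bound for $K$.

Regard $\psi(x)$ as a smooth function on $\Sigma_\eps$, and set
\[
V_\eps=q_\eps+\alpha\frac{\Delta\psi}\psi,\qquad
U_\eps=\frac{k(k+2)}4\frac{\tilde\phi'^2}{\tilde\phi^2J^2}-\frac{q_\eps}2 .
\]
Thus $U_\eps$ is the potential $U$ of the profile $\tilde\phi$ in the variable $s$. We claim that, uniformly on $(0,L)$,
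\begin{equation}\label{pot}
V_\eps\le V+o(1),\qquad U_\eps\ge U-o(1).
\end{equation}
On compact subintervals this follows from \eqref{cap}. To treat the ends, put $R=\Theta+\eps^2\Theta'^2/4$. Then
\[
q_\eps=\frac{k(2\Theta\Theta''-\Theta'^2)}{4R^2},\qquad |\nabla x|^2=\frac\Theta R\le1,\qquad
\Delta x=\frac12\Bigl(\frac\Theta R\Bigr)'+\frac{k\Theta'}{2R}=O(R^{-1}).
\]
Near the ends we therefore have $V_\eps\le-cR^{-2}+CR^{-1}$ and $U_\eps\ge cR^{-2}$, with $c,C>0$ independent of $\eps$. Since $R$ is small when $x$ is near an end and $\eps$ is small, \eqref{pot} follows.

Split a function on $\Sigma_\eps$ into a function of $x$ and a function with mean zero on every sphere $\{x=\mathrm{const}\}$. The splitting commutes with $\Delta$. It is orthogonal for the forms $\int|\nabla v|^2$, $\int(\Delta v)^2$ and $\int V_\eps|\nabla v|^2$. For the second summand, the Poincar\'e inequality on the spheres gives
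\begin{equation}\label{nonrad}
\int(\Delta v)^2\ge\frac k{\eps^2\max\Theta}\int|\nabla v|^2 .
\end{equation}
For the first summand put $\xi=\tilde\phi^{k/2}v_s$, which is $O(s^{1+k/2})$ at the left end and behaves likewise at the right end. By \eqref{xi}, the three forms equal, up to a common factor,
\[
\int\xi^2ds,\qquad\int(\xi_s^2+U_\eps\xi^2)\,ds,\qquad\int V_\eps\xi^2ds .
\]
Rescale the $s$-interval linearly onto $[0,L]$, and use \eqref{pot}, \eqref{hyp} and the uniform continuity of $U$ and $V$. For functions of $x$ we obtain
\begin{gather*}
\int(\Delta v)^2\ge(\lambda(\phi)-o(1))\int|\nabla v|^2,\\
\gamma\int(\Delta v)^2-\int V_\eps|\nabla v|^2\ge(\eta-o(1))\int|\nabla v|^2 .
\end{gather*}
The first inequality, which does not need \eqref{hyp}, completes (a) in view of \eqref{nonrad}. If $\gamma>0$, the second inequality, \eqref{nonrad} and the bound $V_\eps\le C$ show that
\begin{equation}\label{form}
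\int V_\eps|\nabla v|^2\le\gamma\int(\Delta v)^2
\end{equation}
for all $v$, once $\eps$ is small. If $\gamma=0$, then \eqref{hyp} says that $V\le-\eta$. So $V_\eps\le0$ and \eqref{form} again holds.

Finally, $\int|\nabla w|^2\ge-\int w^2\Delta\psi/\psi$ for every $w$, because $\psi>0$. Hence
\[
\int\left(\alpha|\nabla w|^2+\Ric_{\min}w^2\right)\ge-\int V_\eps w^2 .
\]
This proves the operator inequality when $\gamma=0$. Taking $w=|\nabla v|$ and using \eqref{form} gives $(C_{\alpha,\gamma})$.

\smallskip
{\bf Step 3: the domains.}
The outward normal of $\Omega_\eps$ is parallel to $(-\eps\tilde\phi',y/|y|)$. Direct substitution shows that
\[
v_\eps=v_0+\frac{|y|^2-\eps^2\Theta}{2}\cdot\frac{\phi'v_0'}{\phi J^2}
\]
is a smooth Neumann function. It satisfies $v_\eps=v_0+O(\eps^2)$, $|\nabla v_\eps|^2=v_0'^2+O(\eps^2)$ and $\Delta v_\eps=\Delta_\phi v_0+O(\eps^2)$. Thus $\F(v_\eps)<0$ for small $\eps$.

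Now let $\alpha=0<\gamma$. Since $q$ is bounded, \eqref{hyp} implies $\int q\xi^2\le\gamma'\mathcal Q(\xi)$ for some $\gamma'\in(0,\gamma)$. Let $v$ be any Neumann function on $\Omega_\eps$. We divide all integrals over $\Omega_\eps$ and $\partial\Omega_\eps$ by the volume of a $k$-ball of radius $\eps$. Let $B_x$ be the cross-section at $x$, let $\av$ denote an average, and put
\[
z(x)=\av_{B_x}v_x,\qquad\xi=\tilde\phi^{k/2}z .
\]
The divergence theorem gives $(\tilde\phi^kz)'=\tilde\phi^k\av_{B_x}\Delta v$. In particular $z$ is Lipschitz and vanishes at both ends. By Jensen's inequality and \eqref{cap},
\begin{equation}\label{flux}
\int_{\Omega_\eps}(\Delta v)^2\ge\int_0^L(\xi'^2+\tilde U\xi^2)\,dx\ge\mathcal Q(\xi)\ge\lambda(\phi)\int_0^L\xi^2dx .
\end{equation}

On $\partial\Omega_\eps$ the meridians have curvature $-\eps\tilde\phi''/J^3$, and the other principal curvatures are positive. The meridian component of $\nabla v$ is $Jv_x$. The area element carries one more factor $J$, so the powers of $J$ cancel and
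\[
-\mathcal R(v)\le\int_0^L\tilde q\,\tilde\phi^k\av_{\partial B_x}(v_x^2)\,dx\le\int_0^Lq\,\tilde\phi^k\av_{\partial B_x}(v_x^2)\,dx .
\]
The trace and Poincar\'e inequalities on the ball $B_x$ give
\[
\av_{\partial B_x}(v_x-z)^2\le C\eps^2\av_{B_x}|\nabla^2v|^2 .
\]
Expand $v_x^2$ around $z^2$, and use \eqref{flux} and $(\Delta v)^2\le n|\nabla^2v|^2$. This yields
\[
-\mathcal R(v)\le\int_0^Lq\xi^2dx+C\eps\int_{\Omega_\eps}|\nabla^2v|^2
\le\gamma'\int_{\Omega_\eps}(\Delta v)^2+C\eps\int_{\Omega_\eps}|\nabla^2v|^2 .
\]
By \eqref{Reilly}, $(1-C\eps)\int|\nabla^2v|^2\le(1+\gamma')\int(\Delta v)^2$. For small $\eps$ this implies $(C_{0,\gamma})$.
\end{proof}

\begin{remark}\label{rem:cut}
Let $d$ be the distance to $\{0,L\}$. Suppose that $v\in C^\infty[0,L]$ is positive, $v'=O(d)$ and $\F_\phi(v)<0$. Multiply $v'$ by a cut-off function which vanishes for $d<1/j$, equals $1$ for $d>2/j$, and has derivative $O(j)$. The resulting functions $v_j$, with $v_j(0)=v(0)$, have uniformly bounded $\Delta_\phi v_j$. By dominated convergence $\F_\phi(v_j)<0$ for large $j$, and $v_j$ is constant near each end. This argument allows $\phi$ to be singular at the ends, as long as $\phi^k$ is integrable and $b=O(1/d)$.
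\end{remark}

\subsection{Extremal Profiles}
To prove that Lemma \ref{lem:key} is sharp, we choose $\phi$ and $v$ so that the square in \eqref{key} vanishes and $v$ is a null function of $\mathcal C_{\alpha,\gamma}$. These two requirements reduce to one linear equation with constant coefficients.

\begin{proof}[Proof of Theorem \ref{th2}(b)]
First consider $\alpha,\gamma\ge0$ with $N=n-k\alpha>2/5$ for which
\[
\delta:=kN(\gamma-\Gamma_n(\alpha))
\]
is positive and small. For a function $P(f)$, with dots denoting derivatives in $f$, consider the equation
\begin{equation}\label{ODE}
\bigl(N(N+2)+\delta\bigr)\ddot P+(N+2+\delta)\dot P+2P=0 .
\end{equation}
At $\delta=0$ its discriminant is $(N+2)(2-7N)<0$. So for small $\delta$ it has a solution $P=e^{rf}\sin(mf)$ with $m>0$.

Let $f(x)$ solve $f''=\dot P(f)/2$ with $f(0)=f'(0)=0$. Then $f'^2=P(f)$, and $f$ increases from $0$ to $\pi/m$ on a finite interval $[0,L]$. The derivative $f'$ has simple zeros at both ends. Define
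\[
v=e^f,\qquad\psi=v',\qquad\phi^k=(f')^{N-1}e^{-f},\qquad\omega=f''/f' .
\]
Then $2b=(N-1)\omega-f'$, and so
\begin{equation}\label{square}
\Delta_\phi v=Nvf''=N\Bigl(v''-\frac{v'^2}v\Bigr).
\end{equation}
Using $\omega'=\ddot P/2-\omega^2$, $\omega f'=\dot P/2$ and $N-1=k(1-\alpha)$, we compute
\begin{align*}
q&=\frac{N-1}2\ddot P-\Bigl(\frac32-\alpha\Bigr)\dot P+\frac Pk-\alpha(N-1)\omega^2,\\
\frac{\Delta_\phi\psi}\psi&=\frac12\ddot P+\frac{N+1}2\dot P+(N-1)\omega^2,\qquad
\frac{(\Delta_\phi v)'}{v'}=\frac N2(\ddot P+\dot P).
\end{align*}
Let $V=q+\alpha\Delta_\phi\psi/\psi$. Since $k\alpha=n-N$ and $kN\gamma=N^2+(4-n)N-1+\delta$, the quantity $2k\bigl(V+\gamma(\Delta_\phi v)'/v'\bigr)$ is exactly the left side of \eqref{ODE}. Therefore
\begin{equation}\label{ground}
-\gamma(\Delta_\phi v)'=Vv' .
\end{equation}

Consider the warped product $dx^2+\phi^2g_0$ over $(0,L)$, where $g_0$ is a flat $k$-torus of unit volume. Its radial Ricci curvature is $-q$. Near the ends, $\phi^k\asymp d^{N-1}$, $b=O(1/d)$ and $v'=O(d)$. Hence the boundary terms in \eqref{Reilly}, in \eqref{step2} and in the next computation are $O(d^N)$, and they vanish in the limit. Multiplying \eqref{ground} by $v'\phi^k$ and integrating by parts gives
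\[
\mathcal C_{\alpha,\gamma}(v)=\int_0^L\left(-qv'^2+\alpha v''^2+\gamma(\Delta_\phi v)^2\right)\phi^kdx=0 .
\]
By Remark \ref{rem:eq} and \eqref{square}, equality holds in \eqref{key} and its last term is zero. Thus
\[
(N+2)\F_\phi(v)=k(\Gamma_n(\alpha)-\gamma)\int_0^L(\Delta_\phi v)^2\phi^kdx<0 .
\]

Modify $v$ as in Remark \ref{rem:cut} to obtain $v_0$. Then restrict $\phi$ and $\psi$ to a compact subinterval of $(0,L)$ whose interior contains the support of $v_0'$. There they are smooth and positive. By \eqref{xi} and \eqref{ground}, the positive function $\xi_0=\phi^{k/2}\psi$ solves $\gamma(-\xi_0''+U\xi_0)=V\xi_0$. Consequently, for $\xi\in H_0^1$ of the subinterval,
\begin{equation}\label{weak}
\gamma\,\mathcal Q(\xi)-\int V\xi^2dx=\gamma\int\xi_0^2\,\bigl|(\xi/\xi_0)'\bigr|^2dx\ge0 .
\end{equation}

Now let $(\alpha_*,\gamma_*)$ be any pair which is not admissible. Note that $n-k\alpha_n\ge\sqrt2-1>2/5$.

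{\bf Case 1:} $\alpha_*\le\alpha_n$. Take $\alpha=\alpha_*$, and take $\gamma<\gamma_*$ slightly larger than $\Gamma_n(\alpha)$. Then \eqref{weak} gives \eqref{hyp} for the pair $(\alpha_*,\gamma_*)$, with $\eta=(\gamma_*-\gamma)\lambda(\phi)$. Lemma \ref{lem:thin} provides the sphere and, when $\alpha_*=0$, the domain.

{\bf Case 2:} $\alpha_*>\alpha_n$. Take $\gamma=0$, and take $\alpha\le\alpha_*$ slightly larger than $\alpha_n$. Then $V=0$. Let $\psi_1$ solve $\alpha\Delta_\phi\psi_1+q\psi_1=-1$ on the subinterval. Replacing $\psi$ by $\psi+t\psi_1$ with small $t>0$ makes $V$ strictly negative, so \eqref{hyp} holds. Lemma \ref{lem:thin} provides a sphere with $-\alpha\Delta+\Ric_{\min}\ge0$, which implies $(C_{\alpha_*,\gamma_*})$.

These two cases also prove the optimality statements in Corollary \ref{cor}.
\end{proof}

\subsection{Profiles with Linear Drift}
For pointwise curvature bounds we use profiles close to a hyperbolic cusp.

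\begin{lemma}\label{lem:lin}
Let $b$ be a positive affine function on $[0,L]$ with slope $\beta>0$, and let $\mu=\pi^2/L^2$. Suppose that
\begin{equation}\label{lin}
2\beta+\frac4kb(L)^2\le k,\qquad \beta\Bigl(b(0)^2-\frac43\mu\Bigr)>\frac{16}3\mu^2 .
\end{equation}
Then there are metrics $g_\eps$ on $\mathbb S^n$ with nonconcave entropy and
\[
K\le k,\qquad D\le L+o(1),\qquad\lambda_1\ge\mu+b(0)^2-\beta-o(1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Take $\phi=\exp(\frac2k\int_0^xb)$. Then $q\le k$ and $\lambda(\phi)\ge\mu+b(0)^2-\beta$. Let $w=\sin^2(\pi x/L)$ and $v=\phi^{-k/2}w$. We have
\[
\phi^{k/2}\Delta_\phi v=w''-(b^2+\beta)w,\qquad
\phi^{k/2}\Bigl(\Delta_\phi v+\frac{v'^2}v\Bigr)=\frac{(ww'-bw^2)'}w .
\]
Integration by parts gives
\[
\F_\phi(v)=\int_0^L\Bigl[w''\Bigl(w''+\frac{w'^2}w\Bigr)+2\beta w'^2-(2\beta b^2+\beta^2)w^2\Bigr]dx .
\]
The mean values of $w''(w''+w'^2/w)$, $w'^2$ and $w^2$ are $4\mu^2$, $\mu/2$ and $3/8$. Hence, by \eqref{lin},
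\[
\F_\phi(v)\le L\Bigl(4\mu^2+\beta\mu-\frac34\beta\,b(0)^2\Bigr)<0 .
\]
Since $v'^2/v$ is bounded, $\F_\phi(v+c)<0$ for small $c>0$. Now apply Remark \ref{rem:cut} and Lemma \ref{lem:thin}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(c)]
Choose
\[
\mu=10^{-4}k,\qquad\beta=22\cdot10^{-8},\qquad b(L)^2=\frac{k^2}4-\frac{k\beta}2 .
\]
The first condition in \eqref{lin} holds with equality. Since $L\le100\pi$, the function $b$ is positive and
\[
b(0)^2\ge\frac{k^2}4-\frac{k\beta}2-k\beta L\ge\frac{k^2}4-315k\beta .
\]
Thus $b(0)^2-\frac43\mu\ge0.249k^2$. The second condition follows because $22\cdot0.249>16/3$. For small $\eps$ we obtain $K\le k$ and
\[
\lambda_1\ge\frac{k^2}4+10^{-4}k-316k\beta-o(1)>\frac k4\left(k+10^{-4}\right).\qedhere
\]
\end{proof}

\begin{remark}
For large $k$ the same argument works with $\mu=3k/64$ and any fixed $\beta>3/64$. In the notation of Remark \ref{rem:theta}, it gives $\liminf_{n\to\infty}\theta_n\ge3/32$.
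\end{remark}

\begin{proof}[Proof of the optimality in Theorem \ref{th3}]
Finitely many dimensions are covered by Theorem \ref{th1}(c), so let $k\ge60$. Choose
\[
\mu=\frac{k^{3/2}}{40},\qquad\beta=\frac k8,\qquad b(0)=\frac k4 .
\]
Then $L<20k^{-3/4}<1$ and $b(L)\le3k/8$, which gives the first condition in \eqref{lin}. The second holds because $\frac1{128}-\frac1{240}>\frac1{300}$. For small $\eps$ we obtain
\[
K\le k,\qquad D\le20k^{-3/4},\qquad\lambda_1\ge k^2/20 .
\]
In particular $KD^2\le400k^{-1/2}$.

For the normalized volume and $\bar w=\int w$, Rothaus's lemma \cite[Lemma 5.1.4]{BGL} states that
\[
\Ent(w^2)\le\Ent\bigl((w-\bar w)^2\bigr)+2\int(w-\bar w)^2 .
\]
Applying \eqref{HWI} and the Poincar\'e inequality to $w-\bar w$, we find
\[
\frac2{\lambda_{LS}}\le\frac{2D}{\sqrt{\lambda_1}}+\frac{4+KD^2}{2\lambda_1}\le Ck^{-7/4}.
\]
Hence $K\le Ck^{-3/4}\lambda_{LS}$ with an absolute constant $C$.
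\end{proof}

\end{document}
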